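\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Que}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Res}{\operatorname{Res}}

\title{Universality of separating semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The separating semigroup of a real curve of dividing type with $r$ real components is a subset of $\N^r$. Outside a finite set it is known to agree with a finite union of orthants. We prove that every non-empty finite union of orthants is, after a translation, exactly the separating semigroup of a curve with $r$ real components. This classifies separating and hyperbolic semigroups up to translations and finite sets.

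We also classify the separating semigroups of general curves up to factors $\N$. They correspond precisely to the non-zero monomial ideals.
\end{abstract}
\maketitle

\section{Introduction}

Unless it is called nodal, a curve is smooth, projective, geometrically irreducible and defined over $\R$. We write $\N$ for the positive and $\N_0$ for the non-negative integers. Vectors are compared componentwise, and $|d|$ is the sum of the entries of $d$.

A curve $X$ is \emph{of dividing type} if $X(\R)$ cuts $X(\C)$ into two halves. By a theorem of Ahlfors \cite{Ahl} this happens exactly when $X$ carries a \emph{separating morphism}, that is, a morphism $f\colon X\to\pp^1$ with $f^{-1}(\pp^1(\R))=X(\R)$. Number the components $X_1,\dots,X_r$ of $X(\R)$. Each of them covers $\pp^1(\R)$, and the degrees of these coverings form the \emph{degree partition} $d(f)\in\N^r$. Gabard \cite{Gab} proved that in genus $g$ one can achieve $|d(f)|\le\frac{g+r+1}{2}$, and Coppens \cite{Cop} proved that this bound is sharp. Orevkov \cite{Or21} used separating morphisms to restrict the complex orientations of plane algebraic curves.

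Kummer and Shaw \cite{KS} proposed to study the set $\Sep(X)$ of all degree partitions, the \emph{separating semigroup}. They also introduced the \emph{hyperbolic semigroup} $\Hyp(X)\subset\Sep(X)$, which comes from the morphisms with $f^*\mathcal O(1)$ very ample. They showed that $\Sep(X)=\N^{g+1}$ for $M$-curves. Since then $\Sep(X)$ has been computed for hyperelliptic curves and in genus three \cite{Or19}, in genus four \cite{Or25}, and for plane quintics \cite{MaOr}.

Less is known about arbitrary curves. If $d\in\Sep(X)$ and $|d|\ge2g-1$, then the whole orthant $d+\N_0^r$ lies in $\Sep(X)$ \cite[Corollary 3.4]{KS}. Mikhalkin and Orevkov \cite{MiOr} obtained the same conclusion for complete separating pencils of degree $g$. Magin \cite{Mag} wrote $\Sep(X)$ as the union of a finite set and finitely many orthants, and showed that only finitely many semigroups occur in each genus. These results leave open how the orthants can be arranged. We show that they can be arranged in any way.

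\begin{Def}
An \emph{upper set} is a non-empty set $U\subset\N^r$ with $U+\N_0^r=U$.
\end{Def}

By Dickson's lemma an upper set has finitely many minimal elements. After subtracting $(1,\dots,1)$, upper sets are the sets of exponents of non-zero monomial ideals.

\begin{Thm}\label{thm:main}
For every upper set $U\subset\N^r$ there is a $v_0\in\N_0^r$ with the following property. For each $v\ge v_0$ there is a curve $X$ of dividing type with exactly $r$ real components such that
\[\Sep(X)=v+U.\]
\end{Thm}

Call two subsets of $\Z^r$ \emph{equivalent} if one of them differs from a translate of the other in finitely many elements. For any $X$ of dividing type, the elements of $\Sep(X)$ with $|d|\ge2g+1$ form an upper set and belong to $\Hyp(X)$ \cite[Corollary 3.4, Remark 2.4]{KS}. So Theorem \ref{thm:main} yields a classification.

\begin{Cor}
For every $r$, the separating semigroups in $\N^r$, the hyperbolic semigroups in $\N^r$ and the upper sets in $\N^r$ represent the same equivalence classes.
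\end{Cor}

The curves in Theorem \ref{thm:main} are obtained by imposing equations on the moduli. For general curves there is also a complete answer, in which factors $\N$ take the place of the translation. Let $\mathcal M_{g,r}^{\rm div}$ be the moduli space of curves of dividing type of genus $g$ with $r$ numbered real components, in its classical topology.

\begin{Thm}\label{thm:general}\leavevmode
\begin{enumerate}[a)]
\item For all $X$ in a dense open subset of $\mathcal M_{g,r}^{\rm div}$, the semigroup $\Sep(X)$ is an upper set.
\item Let $U\subset\N^r$ be an upper set. For every sufficiently large $s$ there are a genus $g$ and a non-empty open subset of $\mathcal M_{g,r+s}^{\rm div}$ on which $\Sep(X)=U\times\N^s$.
\end{enumerate}
\end{Thm}

Like Coppens \cite{Cop}, we obtain our curves by smoothing nodal ones. The necessary tools are in Section \ref{sec:tools}. The main difficulty is to exclude all degree partitions outside $U$, including those with arbitrarily large entries. If $U$ has $K$ minimal elements, we let one half of the nodal curve imitate a dense network of discs in the $K$-dimensional polydisc. In the limit a separating morphism becomes a holomorphic function on the polydisc. In Section \ref{sec:polydisc} we show that the degrees of such a function dominate those of one of the $K$ coordinates. Sections \ref{sec:general} and \ref{sec:main} contain the two constructions. In both, a disc mapped with degree one behaves like a rigid bar in the hyperbolic plane. The constructions therefore resemble the universality theorems for linkages \cite{KM}, although these are not used.

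\section{Separating morphisms in families}\label{sec:tools}

Let $\D$ be the open unit disc, $\T$ its boundary and $\HH$ the upper half-plane. Put $m_w(z)=\frac{z-w}{1-\bar wz}$. The hyperbolic distance $\rho$ on $\D$ is normalized by $\rho(0,z)=\operatorname{artanh}|z|$, so that $|z-z'|\le\rho(z,z')$. For a holomorphic map $h\colon\D\to\D$, let $\deg h$ be its degree if $h$ is a finite Blaschke product, and let $\deg h=\infty$ otherwise. Thus always $\deg h\ge1$.

\subsection{Principal parts}
Fix a half $X_+$ of a curve $X$ of dividing type. Near $X(\R)$ we only use real local coordinates which map $X_+$ into $\HH$. A \emph{positive principal part} $P$ consists of distinct points $p_1,\dots,p_n\in X(\R)$, $n\ge1$, together with polar terms $-a_i/(z-p_i)$ where $a_i>0$. Let $d(P)$ count the points on each component. Let $\Omega$ be the real vector space of real holomorphic differentials, and define $\mu(P)\in\Omega^*$ by
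\[\mu(P)(\omega)=\sum_i\Res_{p_i}(P\omega).\]
The following criterion is due to Orevkov \cite[Lemma 3.2]{Or19}, and in this generality to Magin \cite[Lemma 1]{Mag}.

\begin{Lem}\label{lem:abel}
The semigroup $\Sep(X)$ consists of the vectors $d(P)$ with $\mu(P)=0$.
\end{Lem}

\begin{proof}
By Serre duality, $\mu(P)=0$ if and only if $P$ is the principal part of a real rational function $f$. In this case the minimum principle gives $\operatorname{Im}f>0$ on $X_+$, so $f$ is separating and $d(f)=d(P)$. Conversely, a separating morphism with $f(X_+)=\HH$ has a positive principal part.
\end{proof}

We call $P$, and the corresponding morphism, \emph{regular} if no non-zero $\omega\in\Omega$ vanishes to order two at every $p_i$. If $\omega=w(z)\,dz$ locally, then $\mu(P)(\omega)=-\sum a_iw(p_i)$. Hence $P$ is regular exactly when $\mu$, as a function of the $a_i$ and $p_i$, is a submersion at $P$.

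\begin{Lem}\label{lem:regular}\leavevmode
\begin{enumerate}[a)]
\item If $f$ is a regular separating morphism, then $d(f)+\N_0^r\subset\Sep(X)$.
\item If every minimal element of $\Sep(X)$ comes from a regular morphism, then $\Sep(X')=\Sep(X)$ for all $X'$ close to $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a), add poles with small coefficients on the desired components. By the implicit function theorem, the equation $\mu=0$ can be restored by moving the old poles and their coefficients.

For b), note that $\Sep(X)$ is an upper set by a). The implicit function theorem shows that regular morphisms persist on nearby curves, so $\Sep(X)\subset\Sep(X')$. Now let $X^\nu\to X$, and let $P^\nu$ be a positive principal part on $X^\nu$ with $\mu(P^\nu)=0$. We measure coefficients against positive vector fields on the real parts which vary continuously with the curve. By Carath\'eodory's theorem the equation $\mu=0$ has a solution on at most $g+1$ of the poles of $P^\nu$, with positive coefficients of sum one. A subsequence of these solutions converges. After merging equal poles and dropping zero terms, the limit gives a $d\in\Sep(X)$ with $d\le d(P^\nu)$ for infinitely many $\nu$. For these $\nu$ we have $d(P^\nu)\in\Sep(X)$. This proves the opposite inclusion.
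\end{proof}

\subsection{Configurations of discs}

\begin{Def}
A \emph{configuration} $C$ consists of finitely many copies $\Delta_\alpha$ of $\overline\D$ and finitely many disjoint pairs of points, called \emph{nodes}. A node is either a \emph{joint}, formed by two interior points, or a \emph{hinge}, formed by two boundary points. Taking the discs as vertices, we require that the joints form a connected graph and that the hinges form a forest. The trees of this forest are numbered, and the discs in the $j$-th tree have \emph{colour} $j$.

A \emph{Blaschke map} on $C$ is a family $h=(h_\alpha)$ of non-constant finite Blaschke products which has equal values at the two points of each node. We let $d_j(h)$ be the sum of the degrees on the discs of colour $j$.
\end{Def}

Double each disc to a sphere with the real structure $z\mapsto1/\bar z$. Identify the two points of each node and of the mirror image of each joint. This gives a nodal real curve $X_0$. We use the local coordinate $m_x$ at an interior point $x$, the conjugate coordinate at its mirror image, and $i\frac{x-z}{x+z}$ at a boundary point $x$. For small $t>0$, let $X_t$ be obtained by the plumbing $\zeta\zeta'=t$ at the non-real nodes and $\zeta\zeta'=-t$ at the hinges. The map $\zeta\mapsto-t/\zeta$ preserves $\HH$. Hence $X_t$ is the double of the connected bordered surface in which the joints have become tubes and the hinges have become bands. It is a curve of dividing type with one real component for each colour.

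We will also let some points of joints move. Their positions form a parameter $y$ close to a given $y^0$, and we write $C(y)$ and $X_{t,y}$.

Recall that a section of the dualizing sheaf of $X_0$ is a family of rational differentials on the spheres, with at most simple poles at the nodes, no other poles, and opposite residues at identified points. The direct image of the relative dualizing sheaf of the plumbing family is locally free and commutes with base change, see \cite[Chapters X and XI]{ACG}. So the spaces $\Omega_{t,y}$ of real sections have a basis which, away from the nodes, depends analytically on $(t,y)$ near $(0,y^0)$. We use it to regard the maps $\mu_{t,y}$ as a smooth family of maps to $\R^g$.

Given a Blaschke map $h$, choose $\lambda\in\T$ which is not its value at a hinge, and put $f_h=i\frac{\lambda+h}{\lambda-h}$. This function has a positive principal part $P_h$ supported away from the nodes, and $d(P_h)=d(h)$. We call $h$ \emph{regular} if no non-zero $\omega\in\Omega_{0,y}$ vanishes to order two at all poles of $f_h$. To check regularity we use the following consequence of $\deg\omega_{\pp^1}=-2$.
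\begin{equation}\label{eq:count}
\parbox{0.85\textwidth}{If $\omega$ vanishes to order two at the poles of $f_h$ and has fewer than $2\deg h_\alpha+2$ poles on the sphere of $\Delta_\alpha$, then $\omega$ is zero on that sphere.}
\end{equation}

The function $f_h$ and its principal part $P_h$ also make sense for nearby families $h$ of Blaschke products of the same degrees which do not match at the nodes. Let $\delta(h,y)$ be the vector of the differences of the two values of $f_h$ at the nodes of $C(y)$. It has a complex entry for each joint and a real entry for each hinge.

\begin{Lem}\label{lem:persist}\leavevmode
\begin{enumerate}[a)]
\item Let $h$ be a regular Blaschke map on $C(y^0)$. For $(t,y)$ close to $(0,y^0)$ with $t>0$, the curve $X_{t,y}$ has a regular separating morphism with degree partition $d(h)$.
\item Let $h^1,\dots,h^q$ be Blaschke maps on $C(y^0)$ at which
\[(h^1,\dots,h^q,y)\mapsto\bigl(\delta(h^1,y),\dots,\delta(h^q,y)\bigr)\]
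is a submersion. Then for small $t>0$ there is a $y(t)$, tending to $y^0$ as $t\to0$, such that $\Sep(X_{t,y(t)})$ contains $d(h^1),\dots,d(h^q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The residue theorem on the spheres gives
\[\mu_{0,y}(P_h)(\omega)=-\sum_{\{x,x'\}}\bigl(f_h(x)-f_h(x')\bigr)\Res_x\omega,\]
where the sum is over the nodes of $X_{0,y}$. Thus $\mu_{0,y}(P_h)=R_y\,\delta(h,y)$ for a real linear map $R_y$ depending smoothly on $y$. Since $\omega$ is determined by its residues, $R_y$ is surjective.

In a), the map $\mu_{0,y^0}$ vanishes at $P_h$ and is a submersion there. In b), the formula shows the same for the map $(h^1,\dots,h^q,y)\mapsto(\mu_{0,y}(P_{h^l}))_l$. In both cases we apply the implicit function theorem with parameter $t$, and then Lemma \ref{lem:abel}.
\end{proof}

\begin{Lem}\label{lem:limit}
Let $(t_\nu,y_\nu)\to(0,y^0)$ with $t_\nu>0$, and let $d^\nu\in\Sep(X_{t_\nu,y_\nu})$ converge to a vector $d$ with entries in $\N\cup\{\infty\}$. Then there are holomorphic maps $h_\alpha\colon\D\to\D$ which agree at the joints of $C(y^0)$ and satisfy, for every $j$,
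\[\sum_{\alpha\text{ of colour }j}\deg h_\alpha\le d_j.\]
\end{Lem}

\begin{proof}
Compose morphisms realizing the $d^\nu$ with M\"obius transformations. We obtain meromorphic functions $f_\nu$ which map the bordered surface to $\overline\D$, map its boundary to $\T$, and vanish at a fixed interior point that is not part of a node. By Montel's theorem and the removability of singularities, a subsequence converges away from the joints to holomorphic maps $h_\alpha\colon\D\to\overline\D$. The mean value of $f_\nu$ is the same on all concentric circles of a tube, so the $h_\alpha$ agree at the joints. One of them has a zero and the joints connect all discs. By the maximum principle they all take values in $\D$.

Suppose that $d_j<\infty$. On the spheres of colour $j$, outside the plumbing regions, $f_\nu$ takes each value in $\T$ at most $d_j$ times in total. Pass to a subsequence for which the preimages of three fixed values in $\T$ converge. By Montel's theorem, a further subsequence converges on these spheres outside a finite set. The limits are meromorphic extensions of the $h_\alpha$. They map $\D$ to $\D$ and $\T$ to $\T$, so they are not constant. By Hurwitz's theorem they take each value in $\T$ at most $d_j$ times in total, and by Picard's theorem they are rational. Hence they are Blaschke products. Counting the preimages of a general point of $\T$ gives the inequality.
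\end{proof}

\section{Discs in the polydisc}\label{sec:polydisc}

Fix an upper set $U\subset\N^r$ with minimal elements $u^1,\dots,u^K$. Choose pairwise disjoint sets $I_{j,k}\subset\Z$ of cardinality $u^k_j-1$, and a number $c>0$ with $9cu^k_j<1$ for all $j,k$. The function
\[b_{j,k}(z)=z+c\sum_{a\in I_{j,k}}\frac1{a-z}\]
maps $\HH$ properly to itself with degree $u^k_j$. We identify $\HH$ with $\D$ by a fixed Cayley transformation, so that the $b_{j,k}$ are also Blaschke products. They define $r$ discs
\[b_j=(b_{j,1},\dots,b_{j,K})\colon\D\to\D^K.\]
The degrees of the $k$-th coordinate function on these discs form the vector $u^k$. No holomorphic function does better than the coordinates.

\begin{Prop}\label{prop:key}
For every holomorphic map $\Phi\colon\D^K\to\D$ there is a $k$ such that $\deg(\Phi\circ b_j)\ge u^k_j$ for all $j$.
\end{Prop}

We need two consequences of Pick's theorem \cite[Section I.2]{Gar}. A Blaschke product of degree $n$ is the only holomorphic self-map of $\D$ with its values at $n+1$ given points. The values at these points of a Blaschke product of degree greater than $n$ are also taken by a function of supremum norm less than one. Uniqueness along discs and curves has been applied to interpolation on the polydisc in \cite{AM,Sch}.

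\begin{proof}
Put $h_j=\Phi\circ b_j$, and suppose that for each $k$ there is a $j=j(k)$ with $\deg h_j<u^k_j$. We claim that for this $j$
\begin{equation}\label{eq:free}
\Phi\bigl(b_{j,1}(z),\dots,w,\dots,b_{j,K}(z)\bigr)=\Phi(b_j(z))\qquad\text{for all }z,w\in\D,
\end{equation}
where $w$ is in the $k$-th position. Let $n=\deg h_j$ and choose distinct points $z_0,\dots,z_n\in\D$. There is a function $\gamma_0$ of norm less than one which agrees with $b_{j,k}$ at these points. For small $\kappa\in\C$, the same holds for $\gamma_\kappa=\gamma_0+\kappa\prod(z-z_i)$. Substituting $w=\gamma_\kappa(z)$ in the left side of \eqref{eq:free} gives a self-map of $\D$ which agrees with $h_j$ at $n+1$ points, hence everywhere. For $z\ne z_0,\dots,z_n$ the values $\gamma_\kappa(z)$ fill an open set. The claim follows from the identity theorem.

Now work in $\HH$. The function $h_{j(1)}$ is rational. After composing $\Phi$ with an automorphism of $\HH$ we have $h_{j(1)}(z)=az+O(1)$ at infinity, with $a>0$. For $s>0$ put $\Phi_s(w)=\Phi(sw)/s$. As $s\to\infty$,
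\[b_j(sz)/s\to(z,\dots,z)\ \text{ for every }j,\qquad\Phi_s\bigl(b_{j(1)}(sz)/s\bigr)\to az.\]
Therefore a subsequence of the normal family $\Phi_s$ converges locally uniformly to a holomorphic map $\Phi_\infty\colon\HH^K\to\HH$ with $\Phi_\infty(z,\dots,z)=az$. Passing to the limit in \eqref{eq:free} gives
\[\Phi_\infty(z,\dots,w,\dots,z)=\Phi_\infty(z,\dots,z)\]
for every position of $w$. So all partial derivatives of $\Phi_\infty$ vanish on the diagonal. By the chain rule $a=0$, a contradiction.
\end{proof}

Next we replace the polydisc by finitely many discs. For $w\in\D^K$ and $\xi\in\T^K$, let $\varphi_{w,\xi}$ be the unique $K$-tuple of automorphisms of $\D$ with $\varphi_{w,\xi}(0)=w$ and $\varphi_{w,\xi}(1)=\xi$. Its derivative at $0$ is
\[\tau(w,\xi)=\bigl((1-|w_k|^2)\,m_{w_k}(\xi_k)\bigr)_k.\]
Given $\xi^1,\dots,\xi^m\in\T^K$ and $y\in\D^m$, put $w^0=w$ and $w^l=\varphi_{w^{l-1},\xi^l}(y_l)$. The endpoint $\Psi(w,y)=w^m$ is a smooth function of $w$ and $y$, and
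\begin{equation}\label{eq:chain}
\Psi(w,y)=w+\sum_{l=1}^m y_l\,\tau(w,\xi^l)+O(\|y\|^2).
\end{equation}
We call $\Xi\subset\T^K$ \emph{spanning} if for each $w\in\D^K$ the vectors $\tau(w,\xi)$, $\xi\in\Xi$, span $\C^K$ over $\C$. Clearly $\T^K$ is spanning.

\begin{Lem}\label{lem:span}
If $u^k_1>K$ for all $k$, then $b_1(\T)$ is spanning.
\end{Lem}

\begin{proof}
We must show that the rational functions $m_{w_k}\circ b_{1,k}$ are linearly independent. The pole divisor of the $k$-th one is a fibre of $b_{1,k}$. In the half-plane model this is a fibre over a non-real point, so it lies in $\C$.

Let $E_k$ be the union of the open discs of radius $1/3$ around the points of $I_{1,k}$. These sets are disjoint. For $z,z'\notin E_k$, the difference quotient
\[1+c\sum_{a\in I_{1,k}}\frac1{(a-z)(a-z')}\]
of $b_{1,k}$ is non-zero. So a fibre of $b_{1,k}$ has at most one point outside $E_k$, counted with multiplicity. Thus the $k$-th function has at least $K$ poles in $E_k$, while all the others together have at most $K-1$ poles there. It cannot be a linear combination of them.
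\end{proof}

Fix a spanning set $\Xi$. Let $(\varphi_a)_{a\in\mathcal A}$ be the family consisting of the \emph{main} discs $\varphi_j=b_j$ for $j=1,\dots,r$, and the \emph{auxiliary} discs $\varphi_{w,\xi}$ for $w\in\D^K$ and $\xi\in\Xi$. A \emph{contact} is a quadruple $e=(a_e,x_e,a'_e,x'_e)$ with $x_e,x_e'\in\D$ and $\varphi_{a_e}(x_e)=\varphi_{a'_e}(x'_e)$. We denote this common point by $w_e$. A \emph{network} is a finite set $A\subset\mathcal A$ containing the main discs, together with a finite non-empty set $E$ of contacts which makes $A$ a connected graph.

\begin{Prop}\label{prop:network}
There are a network $(A,E)$ and an $\varepsilon>0$ with the following property. If holomorphic maps $h_a\colon\D\to\D$, $a\in A$, satisfy
\[\rho\bigl(h_{a_e}(x_e),h_{a'_e}(x'_e)\bigr)\le\varepsilon\qquad\text{for all }e\in E,\]
then there is a $k$ such that $\deg h_j\ge u^k_j$ for $j=1,\dots,r$.
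\end{Prop}

\begin{proof}
Given a point of $\D^K$, choose $\xi^1,\dots,\xi^K\in\Xi$ whose vectors $\tau$ at this point form a basis. By \eqref{eq:chain} and the inverse function theorem, there is a constant $M$ such that all $w,w'$ in a neighbourhood of the point satisfy
\begin{equation}\label{eq:reach}
w'=\Psi(w,y)\quad\text{for some $y$ with }\|y\|\le M\|w-w'\|.
\end{equation}
Since $\D^K$ is connected, any two of its points are linked by a finite chain of auxiliary discs. Hence any finitely many contacts belong to a common network.

Let $\mathcal S$ be the compact space of holomorphic maps $\D\to\overline\D$. The Blaschke products of degree less than $n$, including the constants of modulus one, form a closed subset $\mathcal B_n$. Consider the compact set of all $(h_a)\in\mathcal S^{\mathcal A}$ such that $h_1(0)=0$ and such that for each $k$ there is a $j$ with $h_j\in\mathcal B_{u^k_j}$.

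Assume that the proposition is false. Every counterexample can be normalized to have $h_1(0)=0$ by an automorphism of $\D$. So any finitely many of the closed conditions $|h_{a_e}(x_e)-h_{a'_e}(x'_e)|\le\varepsilon$, for contacts $e$ and numbers $\varepsilon>0$, can be satisfied in our compact set. Therefore some family in this set satisfies all of them. This family has the form $h_a=\Phi\circ\varphi_a$ for a function $\Phi\colon\D^K\to\overline\D$.

Every $h\in\mathcal S$ satisfies $|h(z)-h(0)|\le2|z|$. Together with \eqref{eq:reach}, this shows that $\Phi$ is locally Lipschitz. At a point $w$ where $\Phi$ is differentiable, its differential is complex linear on each line $\C\,\tau(w,\xi)$ with $\xi\in\Xi$, and hence on $\C^K$. By Rademacher's theorem $\bar\partial\Phi=0$ almost everywhere, and thus in the sense of distributions. So $\Phi$ is holomorphic. It has a zero and therefore takes values in $\D$. Now the conditions $h_j\in\mathcal B_{u^k_j}$ contradict Proposition \ref{prop:key}.
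\end{proof}

Fix $(A,E)$ and $\varepsilon$ as in the proposition. We say that a configuration is \emph{modelled on the network} if the following two conditions hold.
\begin{enumerate}[i)]
\item Among its discs there is one disc $\Delta_a$ for each $a\in A$, and $\Delta_j$ has colour $j$ for $j=1,\dots,r$.
\item For each $e\in E$, the points $x_e\in\Delta_{a_e}$ and $x'_e\in\Delta_{a'_e}$ are connected by a path of hyperbolic length less than $\varepsilon$ which changes discs only at joints.
\end{enumerate}

\begin{Cor}\label{cor:upper}
Let $C(y^0)$ be modelled on the network, with $v_j+1$ discs of colour $j$ for $j=1,\dots,r$. If $(t,y)$ is close to $(0,y^0)$ and $t>0$, then every $d\in\Sep(X_{t,y})$ satisfies $(d_1,\dots,d_r)\in v+U$.
\end{Cor}

\begin{proof}
Otherwise there is a sequence of counterexamples $d^\nu$, and we may assume that it converges to some $d$ as in Lemma \ref{lem:limit}. The resulting maps $h_\alpha$ do not increase hyperbolic lengths, so Proposition \ref{prop:network} applies to them. Every disc contributes at least one to the sum in Lemma \ref{lem:limit}. Hence there is a $k$ with $d_j\ge v_j+u^k_j$ for $j=1,\dots,r$. The same inequalities hold for $d^\nu$ when $\nu$ is large, a contradiction.
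\end{proof}

\section{General curves}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $f$ be a separating morphism with pole divisor $D$. If $\omega\ne0$ vanishes on $2D$, then $f\otimes\omega-1\otimes f\omega$ is a non-zero element of the kernel of the Petri map
\[H^0(\mathcal O_X(D))\otimes H^0(\omega_X(-D))\to H^0(\omega_X).\]
By Gieseker's theorem \cite{Gie}, all Petri maps are injective for the curves in a non-empty Zariski open subset of the complex moduli space. The real deformations of a curve form a maximal totally real submanifold of its complex deformation space. So this subset meets $\mathcal M^{\rm div}_{g,r}$ in a dense open set. On it all separating morphisms are regular, and part a) follows from Lemma \ref{lem:regular}.

For part b), take $\Xi=\T^K$ in Proposition \ref{prop:network}. Choose $\eta\in(0,1)$ with $\ell:=\rho(0,\eta)<\varepsilon/4$. Take a disc $\Delta_a$ for each $a\in A$. Choose points $\tilde x_e,\tilde x'_e$, all distinct, at distance less than $\varepsilon/4$ from $x_e,x'_e$, such that for all $e$ and $k$
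\begin{equation}\label{eq:slack}
0<\rho\bigl(\varphi_{a_e,k}(\tilde x_e),\varphi_{a'_e,k}(\tilde x'_e)\bigr)<2\ell.
\end{equation}
This is possible because no coordinate $\varphi_{a,k}$ is constant. For each $e$ add two discs $L_e,L'_e$ and the three joints
\[\tilde x_e\sim(0\in L_e),\qquad(\eta\in L_e)\sim(\eta\in L'_e),\qquad(0\in L'_e)\sim\tilde x'_e.\]
Finally attach further discs to $\Delta_1$, each by a single joint, until there are $r+s$ discs. This can be done for every large $s$. There are no hinges, so every disc has its own colour. The configuration is modelled on the network, and Corollary \ref{cor:upper} gives $\Sep(X_t)\subset U\times\N^s$ for small $t$.

Fix $k$. We construct a Blaschke map $h$ with $d(h)=(u^k,1,\dots,1)$. On $\Delta_a$ take $\varphi_{a,k}$. Let $p,p'$ be the two points in \eqref{eq:slack}. There is a point $q$ at distance $\ell$ from both, and $p,q,p'$ do not lie on a geodesic. On $L_e$ and $L'_e$ take the automorphisms which send $(0,\eta)$ to $(p,q)$ and to $(p',q)$, respectively. On the remaining discs take any automorphisms which match at the joints.

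We claim that $h$ is regular. Let $\omega$ be a real section which vanishes to order two at the poles of $f_h$. Use $z=f_h$ as the coordinate on the spheres of $L_e$ and $L'_e$, and regard $p,q,p'$ as points of $\HH$. After a real affine substitution we have $q=i$. On the two spheres $\omega$ equals
\[\frac{\kappa\,dz}{(z^2+1)(z-p)(z-\bar p)}\qquad\text{and}\qquad\frac{\kappa'\,dz}{(z^2+1)(z-p')(z-\bar p')}\]
with $\kappa,\kappa'\in\R$. The residues at $i$ are opposite. If $(\kappa,\kappa')\ne(0,0)$, it follows that $(i-p)(i-\bar p)=|p|^2-1-2i\operatorname{Re}p$ and the analogous number for $p'$ are linearly dependent over $\R$. This says that $p$ and $p'$ lie on a common geodesic through $i$, which is false. So $\omega$ is zero on these spheres. By \eqref{eq:count} it is zero on the spheres attached by a single joint. It then has no poles left, and vanishes identically.

By Lemma \ref{lem:persist}~a), every minimal element of $U\times\N^s$ comes from a regular morphism on $X_t$ when $t$ is small. Lemma \ref{lem:regular} shows that $X_t$ and all nearby curves have the separating semigroup $U\times\N^s$.
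\end{proof}

\begin{Ex}
Let $\Sigma$ be any simplicial complex on $\{1,\dots,r\}$. The vectors $d$ for which $\{j\mid d_j=1\}$ is a face of $\Sigma$ form an upper set. So there is an open set of curves with the following property. A collection of components among $X_1,\dots,X_r$ can be mapped bijectively by one separating morphism if and only if it is a face of $\Sigma$.
\end{Ex}

\section{Curves with a given number of components}\label{sec:main}

To keep the number of components equal to $r$, we hinge all discs to the main ones. This imposes more conditions, and the maps of small degree need no longer be regular. We produce regular maps at an extra cost which depends only on the number of contacts. This leaves finitely many degree partitions, and we realize them by adjusting the curve. The parameters for the adjustment come from long chains of discs. The point is that lengthening the chains does not increase the extra cost.

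\begin{proof}[Proof of Theorem \ref{thm:main}]
After translating $U$ we may assume that $u^k_1>K$ for all $k$. By Lemma \ref{lem:span} we can apply Proposition \ref{prop:network} with $\Xi=b_1(\T)$. Each auxiliary disc of the network is then of the form $\varphi_a=\varphi_{w_a,b_1(\zeta_a)}$ with $\zeta_a\in\T$. Let $N$ be the number of contacts in $E$, and consider the finite set
\[F=\{d\in U\mid d_j<2N+\max\nolimits_ku^k_j\text{ for all }j\}.\]
It contains $u^1,\dots,u^K$. For each $d\in F$ choose $k(d)$ with $u^{k(d)}\le d$. For $w\in\C^K$ put $\hat w=(w_{k(d)})_{d\in F}\in\C^F$. We use the notations $\varphi_{w,\xi}$, $\tau$ and $\Psi$ in the polydisc $\D^F$ as well.

\smallskip\noindent\emph{Step 1: the maps on the main discs.}
Choose a finite set $Z\subset\T$ which contains all $\zeta_a$ and such that, for each $e\in E$, the vectors $\tau(w_e,b_1(\zeta))$ with $\zeta\in Z$ span $\C^K$. Choose distinct points $\sigma_d\in\T\smallsetminus Z$ for $d\in F$. The automorphisms
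\[\beta_{d,n}(z)=\frac{\theta_n-\bar\sigma_dz}{1-\theta_n\bar\sigma_dz},\qquad\theta_n=1-\frac1n,\]
converge to $1$ locally uniformly on $\overline\D\smallsetminus\{\sigma_d\}$ as $n\to\infty$. Let $b^n_j\colon\overline\D\to\overline\D{}^F$ be the map whose $d$-th coordinate is
\[b_{j,k(d)}\cdot\beta_{d,n}^{\,d_j-u^{k(d)}_j}.\]
This coordinate is a Blaschke product of degree $d_j$.

By a \emph{site} of colour $j$ with \emph{value} $\xi\in\T^F$ we mean a sequence of points $\zeta^n\in\T$ with $b^n_j(\zeta^n)\to\xi$. Each $\zeta\in Z$ gives a constant site of each colour $j$, with value $\widehat{b_j(\zeta)}$. For each $e$, the vectors $\tau(\hat w_e,\xi)$ of these sites span the subspace $\{\hat w\mid w\in\C^K\}$.

Now let $d\in F$ be non-minimal, and choose $j$ with $q:=d_j-u^{k(d)}_j>0$. Choose $\lambda,\lambda'\in\T\smallsetminus\{1\}$ with different $q$-th powers. The points $\beta_{d,n}^{-1}(\lambda)$ and $\beta_{d,n}^{-1}(\lambda')$ tend to $\sigma_d$. They form two sites of colour $j$ whose values differ exactly in the $d$-th coordinate. So the difference of their vectors $\tau$ is a non-zero multiple of the $d$-th unit vector. These unit vectors and the subspace above together span $\C^F$.

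We have thus found finitely many sites $(\zeta^n_l)_n$, $l=1,\dots,m$, with colours $j_l$ and values $\xi^l$, such that every colour occurs and
\begin{equation}\label{eq:span}
\tau(\hat w_e,\xi^1),\dots,\tau(\hat w_e,\xi^m)\ \text{ span }\C^F\text{ for every }e\in E.
\end{equation}

\smallskip\noindent\emph{Step 2: the configuration.}
Choose $\eta\in(0,1)$ with $2m\rho(0,\eta)<\varepsilon$. We define configurations $C^n(y)$ depending on small complex numbers $y_{e,l}$, where $e\in E$ and $1\le l\le m$.

Take a disc $\Delta_a$ for each $a\in A$. If $a$ is auxiliary, hinge $1\in\Delta_a$ to $\zeta_a\in\Delta_1$. For each $e$ and $l$, take two discs $L_{e,l},L'_{e,l}$ and hinge their points $1$ to $\zeta^n_l\in\Delta_{j_l}$. Connect these discs into a \emph{chain} from $x_e$ to $x'_e$ by the joints
\begin{align*}
x_e&\sim(0\in L_{e,1}),&(\eta\in L_{e,l})&\sim(\eta\in L'_{e,l}),\\
(y_{e,l}\in L'_{e,l})&\sim(0\in L_{e,l+1})\quad(l<m),&(y_{e,m}\in L'_{e,m})&\sim x'_e.
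\end{align*}
Let $v_0$ count the discs of each colour introduced so far, not counting the main discs. It does not depend on $n$. Given $v\ge v_0$, attach $(v-v_0)_j$ further discs to $\Delta_j$, each by one joint and one hinge. We call them \emph{leaves}.

Several nodes may have been placed at the same point of a disc $\Delta_a$. We separate them by displacements which tend to zero so quickly with $n$ that the values of the sites are unchanged. Now $C^n(y)$ is a configuration with $r$ colours and with $v_j+1$ discs of colour $j$. For large $n$ and small $y$ it is modelled on the network.

\smallskip\noindent\emph{Step 3: the degree partitions in $v+F$.}
We map each disc to $\overline\D{}^F$. On $\Delta_j$ take $b^n_j$. On every other disc we take a tuple of automorphisms. Such a tuple is determined by its values at one interior point and at one boundary point, and it depends smoothly on these values. The boundary value is prescribed by the hinge. On an auxiliary disc $\Delta_a$ we require $0\mapsto\hat w_a$. On a leaf we use the value at its joint. Along each chain we proceed from $x_e$, using on each disc the value at the joint through which it is entered.

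The maps now agree at all nodes except possibly at the last joint of each chain. The difference of the two values there is a function $G^n_e(y_e)\in\C^F$ of $y_e=(y_{e,1},\dots,y_{e,m})$.

Let $n\to\infty$. The values at $x_e$ and $x'_e$ tend to $\hat w_e$, and the values at the hinges of $L_{e,l}$ and $L'_{e,l}$ both tend to $\xi^l$. So if $L_{e,l}$ is entered with limiting value $w$, then the maps on both of these discs tend to $\varphi_{w,\xi^l}$. It follows that
\[G^n_e(y_e)\to\Psi(\hat w_e,y_e)-\hat w_e\]
in the $C^1$ topology near $y_e=0$. By \eqref{eq:chain} and \eqref{eq:span}, the limit vanishes at $0$ and is a submersion there. Hence for large $n$ there is a point $y^n$, with $y^n\to0$, at which every $G^n_e$ vanishes and is a submersion. The coordinates of our maps are then Blaschke maps $h^d$ on $C^n(y^n)$ with
\[d(h^d)=v+d\qquad\text{for all }d\in F.\]

These maps satisfy the hypothesis of Lemma \ref{lem:persist}~b). To see this, keep the maps on the main discs and the values at $0$ on the auxiliary discs fixed. Vary $y$ and the remaining parameters of the automorphisms. The equations at the nodes other than the last joints form a triangular system, whose Jacobian with respect to these parameters is invertible. Its solutions are parametrized by $y$. On this solution set the equations at the last joints are equivalent to $G^n_e(y_e)=0$, and they have surjective differential.

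\smallskip\noindent\emph{Step 4: regular maps.}
Fix $j$ and $k$, and let $\mathbf 1_j$ be the $j$-th unit vector. For large $n$ we modify $h^{u^k}$ to a regular Blaschke map $h$ on $C^n(y^n)$ with
\[d(h)=v+u^k+2N\mathbf 1_j.\]

We use the following fact. If $\rho(p,p')<\rho(x,x')$, then there is a Blaschke product of degree two which sends $x,x'$ to $p,p'$ and has a prescribed value in $\T$ at a given point of $\T$. Indeed, we may assume that $x=p=0$. Then we take $z\gamma(z)$, where $\gamma$ is the automorphism with $\gamma(x')=p'/x'$ and the appropriate boundary value.

Choose $l$ with $j_l=j$. For each $e$, let $p$ and $p'$ be the values of $h^{u^k}$ at $0\in L_{e,l}$ and at $y^n_{e,l}\in L'_{e,l}$. Both tend to the $k$-th coordinate of $w_e$. So $\rho(p,p')<\rho(\eta,y^n_{e,l})$ for large $n$. Replace the maps on $L_{e,l}$ and $L'_{e,l}$ by Blaschke products of degree two which have the old values at the hinges and satisfy
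\[(0,\eta)\mapsto(p,p)\qquad\text{and}\qquad(\eta,y^n_{e,l})\mapsto(p,p'),\]
respectively. Doing this in all $N$ chains gives a Blaschke map $h$ with the required degrees.

Let $\omega$ vanish to order two at the poles of $f_h$. We apply \eqref{eq:count} repeatedly. Each sphere in a chain contains five points of nodes. So $\omega$ is zero on the spheres of $L_{e,l}$ and $L'_{e,l}$, where the degree is two. On an adjacent sphere of the chain it then has at most three poles, and is zero as well. Continuing in both directions, we find that $\omega$ is zero on all chains. It has at most three poles on a leaf, and now at most one on an auxiliary disc, so it is zero on these spheres too. Finally it has no poles left on the main spheres. Thus $h$ is regular.

\smallskip\noindent\emph{Step 5: smoothing.}
Fix $n$ so large that all of the above holds, and put $y^0=y^n$. By Step 3 and Lemma \ref{lem:persist}~b), there are curves $X=X_{t,y(t)}$, with $y(t)\to y^0$, such that $v+F\subset\Sep(X)$. They have exactly $r$ real components. For small $t$, Step 4 and Lemmas \ref{lem:persist}~a) and \ref{lem:regular}~a) give
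\[v+u^k+2N\mathbf 1_j+\N_0^r\subset\Sep(X)\qquad\text{for all }j,k.\]
By the definition of $F$, every $d\in U\smallsetminus F$ satisfies $d\ge u^k+2N\mathbf 1_j$ for some $j$ and $k$. Hence $v+U\subset\Sep(X)$. The opposite inclusion holds for small $t$ by Corollary \ref{cor:upper}.
\end{proof}

\begin{Ex}
Let $p_1<\dots<p_K$ and $q_1>\dots>q_K$ be arbitrary integers. Up to a common translation, the points $(p_k,q_k)$ are the minimal degree partitions of a curve with two real components, and each of them is the vertex of an orthant contained in $\Sep(X)$. In particular, the total degrees of these vertices can be arbitrarily far apart. In the semigroups computed in \cite{KS,Or19,Or25,MaOr}, the vertices of the maximal orthants all have degree $g$ or $g+1$, as was observed in \cite{MiOr}.
\end{Ex}

\begin{Ex}
Kummer and Shaw noticed that $\Sep(X)$ need not be invariant under permutations of the components \cite[Example 2.8]{KS}. In fact, every subgroup $G$ of the symmetric group $\mathfrak S_r$ is the stabilizer of a separating semigroup. To see this, let the minimal elements of $U$ be the $G$-orbit of $(1,2,\dots,r)$, and choose $v$ with equal entries.
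\end{Ex}

\begin{Rem}
The translation in Theorem \ref{thm:main} cannot be omitted. Suppose that $\Sep(X)=\N^2\smallsetminus\{(1,1)\}$. Morphisms with degree partitions $(1,2)$ and $(2,1)$ map $X$ birationally onto a curve of bidegree $(3,3)$, so $g\le4$. Since $g+r$ is odd, $g$ is $1$ or $3$. By \cite{KS,Or19}, $\Sep(X)$ then contains $(1,1)$ or is a single orthant, a contradiction.
\end{Rem}

Our results do not describe the elements of $\Sep(X)$ which lie in no orthant contained in $\Sep(X)$. There are only finitely many of them, and by Theorem \ref{thm:general} a general curve has none. They do occur on hyperelliptic curves \cite{Or19}.

\begin{Que}
Is the union of an upper set and an arbitrary finite set always a translate of a separating semigroup?
\end{Que}

The network in Proposition \ref{prop:network} was found by compactness, so our proofs give no bound on the genus.

\begin{Que}
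How large must $v$ in Theorem \ref{thm:main} and $s$ in Theorem \ref{thm:general} be in terms of $U$?
\end{Que}

\end{document}
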